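\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Modified scattering on $\R\times\T^d$: a short proof]{Modified scattering for the nonresonant cubic Schr\"odinger equation on $\R\times\T^d$: a short proof}
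\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gr\'ebert, Paturel and Thomann on modified scattering for the cubic Schr\"odinger equation on $\R\times\T^d$ with a nonresonant convolution potential. The solution is compared with the limit system in the single norm $L^2_xH^N_y$. Decay, convergence in Sobolev and weighted norms, and the modified wave operators all follow from this comparison by interpolation. The proof works for every $d\geq1$ and gives a rate of convergence. We also correct the description of the resonant set for non radial potentials.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and backgrounds}
A small and smooth solution of a Hamiltonian dispersive equation may behave in two ways:
\begin{itemize}
\item[$(i)$] its high Sobolev norms stay bounded for all time;
\item[$(ii)$] energy moves to ever higher frequencies, and one of these norms is unbounded.
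\end{itemize}
For the cubic Schr\"odinger equation on $\T^2$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} showed that a Sobolev norm can be amplified by any factor, and Guardia \cite{G} showed that a convolution potential does not prevent this. In the other direction, a generic potential keeps small solutions small for very long times \cite{BG,FG}.

On $\R\times\T^d$, dispersion along the line makes it possible to reach infinite times. Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} proved that small solutions approach solutions of the resonant system, and obtained $(ii)$ for $2\leq d\leq4$. Gr\'ebert, Paturel and Thomann \cite{GPT} added a nonresonant convolution potential and obtained $(i)$. Their proof adapts the normal form of \cite{HPTV} to small divisors and takes the rest from that paper: frequency decompositions, the splitting of an oscillatory integral, Strichartz estimates on the torus, and fixed point arguments in a hierarchy of space-time norms.

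Parts of this scheme have since been simplified, for neighbouring equations. Liu \cite{L} treats the equation without potential by wave packets and an energy correction, with convergence in norms weaker than that of the data. Wilson and Yu \cite{WY} study irrational tori with a pointwise norm modelled on a Sobolev algebra, a possibility already suggested in \cite{GPT}. The closest work is that of Camps and Staffilani \cite{CS} on Diophantine tori, where the small divisors are worse than here. They propagate the full transverse regularity both pointwise in frequency and with a weight, and get a concise proof in all dimensions. It still follows \cite{HPTV,KP} in estimating space and time nonresonant interactions, within a bootstrap that includes the time derivative of the profile.

Our aim is to prove the results of \cite{GPT} with less. There is one error estimate, Proposition~\ref{prop:error}. It is in $L^2_xH^N_y$, and it comes from the explicit Schr\"odinger kernel, the inequality $|e^{ix^2/4t}-1|\leq|x|t^{-1/2}$ and one integration by parts in time. No error term is estimated pointwise in frequency, with a weight, or with derivatives in $x$. Instead, one strong norm grows slowly along both the equation and the limit system, and we interpolate. This closes the bootstrap, gives modified scattering and, when the two equations exchange roles, gives the wave operators. There is no frequency decomposition, stationary phase or Strichartz estimate. Apart from textbook facts (Young, Sobolev, Gagliardo--Nirenberg, Gronwall, Picard), the proof is self-contained.

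The ingredients have a history. The factorization of the propagator is used as in Hayashi and Naumkin \cite{HN}, and the integration by parts is the usual normal form \cite{Sh}. The norms $\|\widehat F\|_{L^\infty_\xi H^N_y}$ and $\|xF\|_{L^2_xH^N_y}$ are those of \cite{CS}. Approximating the profile by solutions of the limit system restarted at geometrically spaced times comes from \cite{HPTV}. Estimating differences in a weak norm and interpolating is familiar from local Cauchy theory \cite{BS}. Our contribution is to arrange these so that one weak estimate suffices.

\subsection{Statement of the result}
Let $\T^d=(\R/2\pi\Z)^d$. We consider
\begin{equation}\label{NLS}
i\partial_tU+\DD U=|U|^2U,\qquad U(0)=U_0,\qquad \DD=\partial_x^2+\Delta_{\T^d}+V\star,
\end{equation}
for $(x,y)\in\R\times\T^d$. The potential acts in $y$, and $\Delta_{\T^d}+V\star$ multiplies $e^{ip\cdot y}$ by the real number $\lambda_p=-|p|^2+\widehat V_p$. Set
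\begin{gather*}
\MM=\{(p,q,r,s)\in\Z^{4d}:\ p-q+r-s=0\},\qquad \omega=\lambda_p-\lambda_q+\lambda_r-\lambda_s,\\
\Gamma_0=\{(p,q,r,s)\in\MM:\ \omega=0\},\\
\Gamma_*=\big\{(p,q,r,s)\in\MM:\ \{|p|,|r|\}=\{|q|,|s|\}\big\},
\end{gather*}
and let $\nu_3$ be the third largest of $|p|,|q|,|r|,|s|$. We work under the hypothesis of \cite{GPT}, which we need only on $\MM$.

\begin{assumption}\label{As}
There are $c,\gamma>0$ such that, on $\MM\setminus\Gamma_*$,
\begin{equation}\label{div}
|\omega|\geq c\la\nu_3\ra^{-\gamma}.
\end{equation}
\end{assumption}

The following known result shows that this is generic. It plays no part in the proofs of the theorems.

\begin{lemma}[{\cite[Proposition 2.7]{FG}}]\label{generic}
Fix $m>d/2$ and $R>0$, and let the numbers $(1+|p|)^m\widehat V_p/R$ be independent and uniformly distributed in $[-1/2,1/2]$. Almost surely, there are $c,\gamma>0$ such that \eqref{div} holds whenever $\{p,r\}\neq\{q,s\}$.
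\end{lemma}

We fix a set $\Gamma$ as follows. One may always take $\Gamma=\Gamma_*$. If \eqref{div} holds on all of $\MM\setminus\Gamma_0$, one may also take $\Gamma=\Gamma_0$. In both cases $\Gamma\subset\Gamma_*$, and \eqref{div} holds on $\MM\setminus\Gamma$. The limit system is, for $t\geq1$,
\begin{equation}\label{RS}
i\partial_tG=\frac\pi t\RR^t[G],\qquad
\widehat{\RR^t[G]}_p(\xi)=\sum_{(p,q,r,s)\in\Gamma}e^{-it\omega}\,\widehat G_q(\xi)\overline{\widehat G_r(\xi)}\widehat G_s(\xi).
\end{equation}
It is an ordinary differential equation for each $\xi$, and it is globally well posed (Lemma~\ref{lem:RS}). When $\Gamma=\Gamma_0$ the phases disappear. Then $G(t)=\widetilde G(\pi\ln t)$, where $\widetilde G$ solves the autonomous resonant system $i\partial_\tau\widetilde G=\RR[\widetilde G]$ with $\widetilde G(0)=G(1)$.

As in \cite{HPTV,GPT}, let
\[
\|F\|_S=\|F\|_{H^N_{x,y}}+\|xF\|_{L^2_{x,y}},\qquad
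\|F\|_{S^+}=\|F\|_S+\|(1-\partial_x^2)^4F\|_S+\|xF\|_S.
\]
From now on $d\geq1$, $N>d+\gamma$ and Assumption~\ref{As} holds. Constants depend only on $d,N,c,\gamma$.

\begin{theorem}\label{thm1}
There are $\eps_0,C>0$ such that, if $\|U_0\|_{S^+}\leq\eps\leq\eps_0$, then \eqref{NLS} has a unique global solution $U\in\mathcal C([0,\infty);H^N)$, and
\[
\|U(t)\|_{L^\infty_xH^N_y}\leq C\eps(1+t)^{-1/2}.
\]
Moreover, there is a solution $G$ of \eqref{RS} with $G(1)\in S$ such that
\begin{equation}\label{scat}
\|e^{-it\DD}U(t)-G(t)\|_S\leq C\eps\,t^{-\frac1{4(N+1)}},\qquad t\geq1.
\end{equation}
In particular, $\|U(t)-e^{it\DD}G(t)\|_{H^N}\to0$ as $t\to+\infty$.
\end{theorem}

Since \eqref{RS} preserves the $H^N$ norm, alternative $(i)$ holds.

\begin{corollary}\label{cor}
This solution satisfies $\|U(t)\|_{H^N}\leq C\eps$ for all $t\geq0$, and $\|U(t)\|_{H^N}$ has a limit as $t\to+\infty$.
\end{corollary}

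The same estimates produce the modified wave operators.

\begin{theorem}\label{thm2}
There are $\eps_0,C>0$ such that, if $G$ solves \eqref{RS} and $\|G(1)\|_{S^+}\leq\eps\leq\eps_0$, then \eqref{scat} holds for some solution $U\in\mathcal C([0,\infty);H^N)$ of the equation in \eqref{NLS}.
\end{theorem}

Negative times are covered by considering $\overline{U(-t)}$, which replaces $\widehat V_p$ by $\widehat V_{-p}$.

\medskip
Let us compare these statements with Theorem 1.3, Corollary 1.4 and Theorem 1.5 of \cite{GPT} (we refer to the arXiv version). There $d\leq4$, $N$ is large, and the decay is in $L^\infty_xH^1_y$. The limit system is written without phases, once as a sum over $\Gamma_*$ and once as a sum over $\Gamma_0$, and the two sets are identified. However, Assumption~\ref{As} gives only $\Gamma_0\subset\Gamma_*$.
\begin{itemize}
\item When $\Gamma_0=\Gamma_*$, our results contain those of \cite{GPT} exactly as stated. This is the case if $\widehat V_p$ depends only on $|p|$, or if $d=1$.
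\item For $d\geq2$ and almost every $V$, the sets differ by Lemma~\ref{generic}. The statements of \cite{GPT} then hold with the sum over $\Gamma_0$: take $\Gamma=\Gamma_0$, with $\gamma$ from that lemma. Their Theorem 1.3 is false with the phase-free sum over $\Gamma_*$, as Proposition~\ref{prop:phases} shows.
\item Under Assumption~\ref{As} alone, our results hold with $\Gamma=\Gamma_*$ and the phases kept. In particular, global existence, decay and Corollary~\ref{cor} need no further hypothesis.
\end{itemize}

\subsection{Notations}\label{sec:not}
We collect the objects used below.
\medskip

$\bullet$ {\it Fourier transforms.} We write $\widehat F(\xi)=\frac1{2\pi}\int_\R e^{-ix\xi}F(x)\,dx$. Functions on $\T^d$ are identified with their sequences of Fourier coefficients, and $H^\alpha(\T^d)$ with the space $h^\alpha$ normed by $(\sum_p\la p\ra^{2\alpha}|a_p|^2)^{1/2}$. Thus $F$ and $\widehat F$ are functions from $\R$ to $h^\alpha$. The space $H^N=H^N_{x,y}$ carries the Fourier weight $(1+\xi^2+|p|^2)^{N/2}$. We let $M_t$ be multiplication by $e^{ix^2/4t}$.
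\medskip

$\bullet$ {\it Structure of the nonlinearity.} For $\mu:\MM\to\C$, let
\[
Q_\mu[a^1,a^2,a^3]_p=\sum_{(p,q,r,s)\in\MM}\mu(p,q,r,s)\,a^1_q\,\overline{a^2_r}\,a^3_s ,
\]
and let $\QQ_\mu$ be the operator which acts as $Q_\mu$ on $\widehat{F^1}(\xi),\widehat{F^2}(\xi),\widehat{F^3}(\xi)$ for each $\xi$. A single argument in brackets stands for three equal ones. Three symbols occur:
\[
\PP^t:\ \mu=e^{-it\omega},\qquad
\RR^t:\ \mu=\mathbf 1_\Gamma\,e^{-it\omega},\qquad
\BB^t:\ \mu=\mathbf 1_{\MM\setminus\Gamma}\,\frac{ie^{-it\omega}}{\omega}.
\]
The profile $F=e^{-it\DD}U$ of a solution of \eqref{NLS} satisfies
\begin{equation}\label{prof}
i\partial_tF=\NN^t[F],\qquad
\NN^t[F^1,F^2,F^3]=e^{-it\DD}\big(e^{it\DD}F^1\cdot\overline{e^{it\DD}F^2}\cdot e^{it\DD}F^3\big).
\end{equation}

$\bullet$ {\it Norms.} Let $k$ be the integer with $N+1\leq k<N+2$. The weak and strong norms are
\begin{align*}
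\|F\|_Y&=\|F\|_{L^2_xh^N},\\
\|F\|_X&=\|F\|_Y+\|xF\|_Y+\|x^2F\|_{L^2}+\|\partial_xF\|_Y+\|\partial_x^kF\|_{L^2}.
\end{align*}
Note that $\|F\|_X\lesssim\|F\|_{S^+}$; only the $X$ norm of the data will be used. In between lie
\[
\|F\|_Z=\|\widehat F\|_{L^\infty_\xi h^N},\qquad
\|F\|_{Z_t}=\|F\|_Z+\|M_tF\|_Z,\qquad
\|F\|_\Sigma=\|F\|_S+\|F\|_{L^1_xh^N}.
\]
We have $\|F\|_Z\leq\frac1{2\pi}\|F\|_{L^1_xh^N}$. Hence $\|F\|_{Z_t}\leq\|F\|_\Sigma$ and, by Cauchy--Schwarz, $\|F\|_Z\leq\|F\|_X$. Next, $|e^{ix^2/4t}-1|\leq\min(2,|x|t^{-1/2})$, and the square of the $L^2$ norm of $\min(2/|x|,t^{-1/2})$ is $8t^{-1/2}$. It follows that
\begin{equation}\label{M}
\|(M_t-1)F\|_Y\leq t^{-1/2}\|xF\|_Y,\qquad
\|F\|_{Z_t}\leq2\|F\|_Z+t^{-1/4}\|F\|_X .
\end{equation}
Finally, set $\theta=1/(N+1)$ and $\delta=\theta/8$. Then
\begin{equation}\label{interp}
\|F\|_\Sigma\lesssim\|F\|_Y^{\theta}\|F\|_X^{1-\theta}.
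\end{equation}
Indeed, $\|F\|_{H^N}\lesssim\|F\|_Y+\||\xi|^N\widehat F\|_{L^2}$, and $\theta\leq1/2$, while
\begin{gather*}
\||\xi|^N\widehat F\|_{L^2}\leq\|\widehat F\|_{L^2}^\theta\||\xi|^{N+1}\widehat F\|_{L^2}^{1-\theta},\\
\|xF\|_{L^2}^2\leq\|F\|_{L^2}\|x^2F\|_{L^2},\qquad
\|F\|_{L^1_xh^N}^2\lesssim\|F\|_Y\|xF\|_Y .
\end{gather*}

\section{Structure of the nonlinearity}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:error}
Let $T\geq1$, and let $F\in\mathcal C^1(I;X)$ solve \eqref{prof} on an interval $I\subset[T,2T]$, with $\|F(t)\|_{Z_t}\leq\rho\leq1$ and $\|F(t)\|_X\leq\Lambda$ on $I$. Then, for all $t',t''\in I$,
\[
\Big\|\int_{t'}^{t''}\Big(\NN^t[F(t)]-\frac\pi t\RR^t[F(t)]\Big)dt\Big\|_Y\lesssim\rho^2\Lambda\,T^{-1/2}.
\]
\end{proposition}

We start from the formula for the Schr\"odinger kernel on the line, written as
\[
(e^{it\DD}F)_p(x)=\sqrt{\frac\pi{it}}\;e^{ix^2/4t}\,e^{it\lambda_p}\,\widehat{M_tF_p}\Big(\frac x{2t}\Big),\qquad t>0.
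\]
Taking norms gives
\begin{equation}\label{decay}
\|e^{it\DD}F\|_{L^\infty_xh^N}=\sqrt{\pi/t}\,\|M_tF\|_Z .
\end{equation}
Applying the formula to $F^1,F^2,F^3$ and to $\NN^t[F^1,F^2,F^3]$ gives the identity
\begin{equation}\label{fact}
M_t\NN^t[F^1,F^2,F^3]=\frac\pi t\,\PP^t[M_tF^1,M_tF^2,M_tF^3].
\end{equation}
So all our operators reduce to $Q_\mu$. Below, $\sigma$ denotes a permutation of $\{1,2,3\}$.

\begin{lemma}\label{lem:Q}
If $|\mu|\leq\la\nu_3\ra^\gamma$, then
\begin{equation}\label{Q1}
\|Q_\mu[a^1,a^2,a^3]\|_{h^N}\lesssim\|a^1\|_{h^N}\|a^2\|_{h^N}\|a^3\|_{h^N}.
\end{equation}
If $|\mu|\leq1$, then
\begin{equation}\label{Q2}
\|Q_\mu[a^1,a^2,a^3]\|_{h^0}\lesssim\|a^1\|_{h^0}\|a^2\|_{h^N}\|a^3\|_{h^N},
\end{equation}
and, for functions $f^1,f^2,f^3:\R\to h^N$ and $j\in\{2,k\}$,
\begin{equation}\label{Q3}
\|\partial^jQ_\mu[f^1,f^2,f^3]\|_{L^2h^0}\lesssim\sum_\sigma\|\partial^jf^{\sigma(1)}\|_{L^2h^0}\|f^{\sigma(2)}\|_{L^\infty h^N}\|f^{\sigma(3)}\|_{L^\infty h^N}.
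\end{equation}
\end{lemma}

\begin{proof}
Let $n_1\geq n_2\geq n_3$ be the numbers $|q|,|r|,|s|$ in decreasing order. On $\MM$ we have $|p|\leq3n_1$ and $\nu_3\leq n_2$, so $\la p\ra^N|\mu|\lesssim\la n_1\ra^N\la n_2\ra^\gamma$. Now use Young's inequality $\ell^2*\ell^1*\ell^1\subset\ell^2$ and the bound $\sum_r\la r\ra^\gamma|a_r|\lesssim\|a\|_{h^N}$. This proves \eqref{Q1}, and \eqref{Q2} follows in the same way.

For scalar functions, the Leibniz rule, H\"older's inequality and the Gagliardo--Nirenberg inequality
$\|\partial^lu\|_{L^{2j/l}}\lesssim\|u\|_{L^\infty}^{1-l/j}\|\partial^ju\|_{L^2}^{l/j}$, $0\leq l\leq j$, \cite{N} give the classical estimate
\[
\|\partial^j(u^1u^2u^3)\|_{L^2}\lesssim\sum_\sigma\|\partial^ju^{\sigma(1)}\|_{L^2}\|u^{\sigma(2)}\|_{L^\infty}\|u^{\sigma(3)}\|_{L^\infty}.
\]
Apply it to each term $f^1_q\overline{f^2_r}f^3_s$ and sum by Young's inequality. Since $N>d$, we have $\sum_r\|f_r\|_{L^\infty}\leq\sum_r\la r\ra^{-N}\|f\|_{L^\infty h^N}\lesssim\|f\|_{L^\infty h^N}$, and \eqref{Q3} follows.
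\end{proof}

\begin{lemma}\label{lem:tame}
Let $t>0$. For every $\sigma$ and every $\mathcal A\in\{\PP^t,\RR^t,\BB^t\}$,
\begin{align}
\|\mathcal A[F^1,F^2,F^3]\|_Y&\lesssim\|F^{\sigma(1)}\|_Y\|F^{\sigma(2)}\|_Z\|F^{\sigma(3)}\|_Z,\label{YR}\\
\|\NN^t[F^1,F^2,F^3]\|_Y&\lesssim t^{-1}\|F^{\sigma(1)}\|_Y\|M_tF^{\sigma(2)}\|_Z\|M_tF^{\sigma(3)}\|_Z.\label{YN}
\end{align}
Moreover,
\begin{align}
\|\RR^t[F^1,F^2,F^3]\|_X&\lesssim\sum_\sigma\|F^{\sigma(1)}\|_X\|F^{\sigma(2)}\|_Z\|F^{\sigma(3)}\|_Z,\label{XR}\\
\|\NN^t[F^1,F^2,F^3]\|_X&\lesssim t^{-1}\sum_\sigma\|F^{\sigma(1)}\|_X\|M_tF^{\sigma(2)}\|_Z\|M_tF^{\sigma(3)}\|_Z.\label{XN}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{YR} is \eqref{Q1} integrated in $\xi$; for $\BB^t$ we use \eqref{div}. With \eqref{fact} it gives \eqref{YN}.

The first three terms of the $X$ norm involve $0$, $1$ and $2$ derivatives in $\xi$. For $\RR^t$ and $\PP^t$, they are bounded by \eqref{Q1} with the Leibniz rule, and by \eqref{Q3}. These terms are invariant under $M_t$, so \eqref{fact} transfers the bound to $\NN^t$.

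The last two terms involve derivatives in $x$. For $\RR^t$ these are powers of $\xi$, which we put on $\widehat{F^1}$ before using \eqref{Q1} and \eqref{Q2}. For $\NN^t$, note that these terms are invariant under $e^{it\DD}$, and that the product in \eqref{prof} is $Q_\mu$ with $\mu=1$, acting for each $x$. We apply \eqref{Q1} with the Leibniz rule, and \eqref{Q3}, now in the variable $x$, and conclude by \eqref{decay}.
\end{proof}

This lemma contains the local theory. By \eqref{decay} and the Sobolev inequality in $x$, we have $t^{-1/2}\|M_tF\|_Z\lesssim\|F\|_X$. Hence $\NN^t$, like $\RR^t$, is bounded from $X^3$ to $X$ uniformly in $t$. Schwartz functions with finitely many modes in $y$ are dense in $X$. On these functions $\NN^t$ and $\RR^t$ are continuous in $t\geq0$, and
\begin{equation}\label{hom}
\partial_t\BB^t=\PP^t-\RR^t .
\end{equation}
By density, the continuity holds for arguments in $X$, and so does \eqref{hom}, with values in $Y$. Picard's theorem now solves \eqref{prof} and \eqref{RS} locally in $X$, in both time directions, and a solution continues as long as its $X$ norm is bounded. Since $H^N$ is an algebra, \eqref{prof} is also locally well posed in $H^N$, which gives uniqueness in that class.

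\begin{proof}[Proof of Proposition~\ref{prop:error}]
By \eqref{fact},
\[
\NN^t[F]-\frac\pi t\RR^t[F]=(1-M_t)\NN^t[F]+\frac\pi t\big(\PP^t[M_tF]-\PP^t[F]\big)+\frac\pi t(\PP^t-\RR^t)[F].
\]
By \eqref{M}, \eqref{XN} and \eqref{YR}, the first two terms are $O(\rho^2\Lambda T^{-3/2})$ in $Y$. By \eqref{hom}, the third equals
\[
\partial_t\Big(\frac\pi t\BB^t[F]\Big)+\frac\pi{t^2}\BB^t[F]-\frac\pi t\Big(\BB^t[\partial_tF,F,F]+\BB^t[F,\partial_tF,F]+\BB^t[F,F,\partial_tF]\Big).
\]
We have $\|\BB^t[F]\|_Y\lesssim\rho^2\Lambda$ by \eqref{YR}, and $\|\partial_tF\|_Y\lesssim\rho^2\Lambda/T$ by \eqref{YN}. Using \eqref{YR} once more, the integral of the third term is $O(\rho^2\Lambda/T)$ in $Y$.
\end{proof}

\section{The resonant system}

\subsection{First integrals and wellposedness}
The conservation laws below are those of \cite[Section 3]{GPT}; the phases do not affect them.

\begin{lemma}\label{lem:RS}
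For each $\xi$, the system \eqref{RS} is globally well posed in $h^N$, and it preserves $\sum_{|p|^2=n}|\widehat G_p(\xi)|^2$ for every $n$. In particular $\|G(t)\|_Z$ and $\|G(t)\|_{H^N}$ are constant. If $G(t')\in X$ for some $t'\geq1$, then $G\in\mathcal C^1([1,\infty);X)$.
\end{lemma}

\begin{proof}
Local wellposedness follows from \eqref{Q1}. Let $a=\widehat G(\xi)$, and let $\phi$ be the indicator function of $\{|p|^2=n\}$. Then
\[
\frac d{dt}\sum_p\phi_p|a_p|^2=\frac{2\pi}t\sum_\Gamma\phi_p\,\mathrm{Im}\big(e^{-it\omega}\,\overline{a_p}a_q\overline{a_r}a_s\big),
\]
and the sum converges absolutely because $h^N\subset\ell^1$. The set $\Gamma$ is invariant under the maps sending $(p,q,r,s)$ to $(r,s,p,q)$ and to $(q,p,s,r)$. The first preserves the imaginary part, and the second changes its sign. So $\phi_p$ may be replaced by $\frac14(\phi_p-\phi_q+\phi_r-\phi_s)$, which vanishes on $\Gamma_*$. Thus $\|a\|_{h^N}$ is constant and $a$ is global. The last claim follows from \eqref{XR} and Gronwall's lemma.
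\end{proof}

\subsection{Comparison of solutions}
Let $\eps>0$ be small, and consider solutions with values in $X$ on an interval $I\subset[1,\infty)$. We call a solution $F$ of \eqref{prof} \emph{controlled} if $\|F(t)\|_{Z_t}\leq10\eps$ on $I$. We call a solution $G$ of \eqref{RS} \emph{controlled} if $\|G(t)\|_Z\leq10\eps$.

\begin{lemma}\label{lem:comp}
Let $t,t'\in I$ and $L=\max(t/t',t'/t)$.
\begin{itemize}
\item[(a)] If $H$ is a controlled solution of either equation, then $\|H(t)\|_X\leq L^\delta\|H(t')\|_X$.
\item[(b)] If $H,K$ are controlled solutions of the same equation, then
\[
\|H(t)-K(t)\|_Y\leq L^\delta\|H(t')-K(t')\|_Y .
\]
\item[(c)] Let $F$ be a controlled solution of \eqref{prof} on $I\subset[T,2T]$, where $T\geq1$, and let $G$ solve \eqref{RS} with $G(t')=F(t')$. Then $G$ is controlled on $[1,\infty)$, and
\[
\|F(t)-G(t)\|_Y\lesssim\eps^2\,T^{-1/2}\|F(t')\|_X .
\]
\end{itemize}
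\end{lemma}

\begin{proof}
Lemma~\ref{lem:tame} gives
\[
\|\partial_tH\|_X\leq\frac{C\eps^2}t\|H\|_X,\qquad\|\partial_t(H-K)\|_Y\leq\frac{C\eps^2}t\|H-K\|_Y .
\]
Taking $C\eps^2\leq\delta$, we get (a) and (b) from Gronwall's lemma. In (c), $G$ is controlled by Lemma~\ref{lem:RS}, and $\|F\|_X\leq2\|F(t')\|_X$ on $I$ by (a). Subtract the two equations, and use Proposition~\ref{prop:error} and \eqref{YR}:
\[
\|F(t)-G(t)\|_Y\lesssim\eps^2T^{-1/2}\|F(t')\|_X+\frac{\eps^2}T\Big|\int_{t'}^t\|F(u)-G(u)\|_Y\,du\Big|.
\]
Gronwall's lemma finishes the proof.
\end{proof}

\section{Proof of the theorems}

After multiplying $\eps$ by a constant, we may assume that the data have $X$ norm at most $\eps$. Let $T_n=2^n$ and $\eta=\eps^{1+2\theta}$, so that $\eta=o(\eps)$. Since $\theta/2=4\delta$, the inequality \eqref{interp} has the following consequence, which we use three times:
\begin{equation}\label{key}
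\left.\begin{aligned}\|W\|_Y&\lesssim\eps^3\,T_n^{2\delta-1/2}\\ \|W\|_X&\lesssim\eps\,T_n^{2\delta}\end{aligned}\right\}
\quad\Longrightarrow\quad\|W\|_\Sigma\lesssim\eta\,T_n^{-2\delta}.
\end{equation}
Note that $2\delta=\frac1{4(N+1)}$ is the exponent in \eqref{scat}.

\subsection{Global existence and decay}
By the local theory, the profile $F$ exists on $[0,1]$ and satisfies $\|F(t)-U_0\|_X\lesssim\eps^3$ there. So $\|F(1)\|_X\leq2\eps$, and $\|F(1)\|_{Z_1}\leq6\eps$ by \eqref{M}. Let $I=[1,T^*)$, with $T^*$ maximal such that $F$ exists and is controlled on $I$. By Lemma~\ref{lem:comp}(a),
\begin{equation}\label{growth}
\|F(t)\|_X\leq2\eps\,t^\delta,\qquad t\in I.
\end{equation}
For $T_n\in I$, let $G^{(n)}$ solve \eqref{RS} with $G^{(n)}(T_n)=F(T_n)$. By Lemma~\ref{lem:comp}(c) and (a),
\begin{align}
\|F(t)-G^{(n)}(t)\|_Y&\lesssim\eps^3\,T_n^{\delta-1/2},&&t\in I\cap[T_n,T_{n+1}],\label{stepY}\\
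\|G^{(n)}(t)\|_X&\lesssim\eps\,T_n^{2\delta},&&t\in[1,T_{n+1}].\label{stepX}
\end{align}
Hence, by \eqref{key},
\begin{equation}\label{step}
\|F(t)-G^{(n)}(t)\|_\Sigma\lesssim\eta\,T_n^{-2\delta},\qquad t\in I\cap[T_n,T_{n+1}].
\end{equation}
The $Z$ norm of $G^{(n)}$ is constant, so $\|F(t)\|_Z\leq\|F(T_n)\|_Z+C\eta T_n^{-2\delta}$ for these $t$. Summing over $n$ gives $\|F(t)\|_Z\leq2\eps+C\eta\leq3\eps$ on $I$. Then \eqref{M} and \eqref{growth} give $\|F(t)\|_{Z_t}\leq8\eps$.

If $T^*$ were finite, $F$ would extend beyond $T^*$ by \eqref{growth}, and would remain controlled for a while by continuity. Thus $T^*=\infty$. The decay of $U$ follows from \eqref{decay} for $t\geq1$, and from the Sobolev inequality in $x$ for $t\leq1$.

\subsection{Modified scattering}
At time $T_{n+1}$ we have $G^{(n+1)}-G^{(n)}=F-G^{(n)}$. So \eqref{stepY} and Lemma~\ref{lem:comp}(b) give $\|G^{(n+1)}-G^{(n)}\|_Y\lesssim\eps^3T_n^{2\delta-1/2}$ on $[1,T_{n+1}]$. By \eqref{stepX} and \eqref{key},
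\[
\|G^{(n+1)}(t)-G^{(n)}(t)\|_\Sigma\lesssim\eta\,T_n^{-2\delta},\qquad t\in[1,T_{n+1}].
\]
Therefore $G^{(n)}$ converges in $\Sigma$, locally uniformly in $t$, to a function $G$ with values in $\Sigma\subset S$. The convergence holds in $Z$, so $G$ solves \eqref{RS} by \eqref{Q1}. For $t\in[T_n,T_{n+1}]$, we add \eqref{step} to the tail of the series and get
\begin{equation}\label{final}
\|F(t)-G(t)\|_\Sigma\lesssim\eta\sum_{j\geq n}T_j^{-2\delta}\lesssim\eta\,t^{-2\delta}.
\end{equation}
This proves Theorem~\ref{thm1}. Corollary~\ref{cor} follows, because $\|U(t)\|_{H^N}=\|F(t)\|_{H^N}$ and $\|G(t)\|_{H^N}=\|G(1)\|_{H^N}\lesssim\eps$. \qed

\subsection{Modified wave operators}
Let $G$ solve \eqref{RS} with $\|G(1)\|_X\leq\eps$. By Lemma~\ref{lem:RS}, Lemma~\ref{lem:comp}(a) and \eqref{M}, we have $\|G(t)\|_X\leq\eps t^\delta$ and $\|G(t)\|_{Z_t}\leq3\eps$. Let $F^{(n)}$ be equal to $G$ for $t\geq T_n$ and solve \eqref{prof} for $t\leq T_n$; thus $F^{(0)}=G$ on $[1,\infty)$. We show by induction on $n\geq1$ that $F^{(n)}$ exists down to $t=1$, and that
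\begin{equation}\label{ind}
\sup_{t\geq1}\|F^{(n)}(t)-F^{(n-1)}(t)\|_\Sigma\leq C_1\eta\,T_n^{-2\delta}.
\end{equation}
Summing \eqref{ind} over the smaller indices gives $\|F^{(n-1)}(t)\|_{Z_t}\leq4\eps$, if $\eps$ is small in terms of $C_1$. So $F^{(n-1)}$ is controlled. Let $I\subset[1,T_n]$ be the largest interval containing $T_n$ on which $F^{(n)}$ exists and is controlled. By Lemma~\ref{lem:comp}(a), both functions have $X$ norm at most $\eps T_n^{2\delta}$ on $I$.

On $I\cap[T_{n-1},T_n]$ we have $F^{(n-1)}=G$, so the difference is $O(\eps^3T_n^{\delta-1/2})$ in $Y$ by Lemma~\ref{lem:comp}(c). On the rest of $I$ both functions solve \eqref{prof}, and the difference is $O(\eps^3T_n^{2\delta-1/2})$ by Lemma~\ref{lem:comp}(b). Now \eqref{key} gives the bound \eqref{ind} on $I$, with a constant that does not depend on $n$, $\eps$ or $C_1$; this fixes $C_1$. In particular $\|F^{(n)}(t)\|_{Z_t}\leq5\eps$ on $I$, and continuity forces $I=[1,T_n]$. The induction is complete.

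By \eqref{ind}, $F^{(n)}$ converges uniformly in $\Sigma\subset H^N$. The limit $F$ solves \eqref{prof} on $[1,\infty)$, and
\[
\|F(t)-G(t)\|_\Sigma\leq C_1\eta\sum_{T_n>t}T_n^{-2\delta}\lesssim\eta\,t^{-2\delta}.
\]
Since $\|F(1)\|_{H^N}\lesssim\eps$, the solution extends to $[0,1]$. This proves Theorem~\ref{thm2}. \qed

\subsection{The phases cannot be dropped}
We end by justifying our correction of the limit system. Nothing above depends on this. Let $e_1,e_2$ be the first two vectors of the canonical basis of $\Z^d$.

\begin{proposition}\label{prop:phases}
Let $d\geq2$, let $V$ and $\gamma$ be as in Lemma~\ref{generic}, and let $N>d+\gamma$. Take $\chi\in\mathcal C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and
\[
\widehat{U_0}(\xi)=\eps\chi(\xi)\big(e^{iy_1}+e^{-iy_1}+e^{iy_2}\big).
\]
If $\eps$ is small, no solution of $i\partial_\tau\widetilde G=\QQ_{\mathbf 1_{\Gamma_*}}[\widetilde G]$ with $\widetilde G(0)\in S$ satisfies $\|U(t)-e^{it\DD}\widetilde G(\pi\ln t)\|_{H^N}\to0$.
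\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm1} with $\Gamma=\Gamma_0$, which here is the set where $\{p,r\}=\{q,s\}$. Then \eqref{RS} reads
\[
i\partial_t\widehat G_p=\frac\pi t\big(2\|\widehat G\|_{h^0}^2-|\widehat G_p|^2\big)\widehat G_p ,
\]
so each $|\widehat G_p(\xi)|$ is constant. By \eqref{final}, $\|G(1)-U_0\|_Z=o(\eps)$ as $\eps\to0$.

Suppose that $\widetilde G$ exists, and let $a(\tau,\xi)$ be its Fourier transform, for $\xi\in[0,1]$. The proof of Lemma~\ref{lem:RS} shows that $\|a(\tau,\xi)\|_{h^N}$ does not depend on $\tau$. It therefore equals $\|\widehat G(1,\xi)\|_{h^N}=O(\eps)$ for almost every $\xi$. Moreover, for all large $\tau$, the sequence $(|a_p|)_p$ is within $o(\eps)$ of $\eps\mathbf 1_{\{e_1,-e_1,e_2\}}$ in $L^2(0,1;h^N)$.

The only triples of these three modes with $q-r+s=-e_2$ are $(q,r,s)=(\pm e_1,e_2,\mp e_1)$, and both give points of $\Gamma_*$. By the equation and \eqref{Q1}, the function $b=a_{-e_2}$ thus satisfies, for all large $\tau$ and in the norm of $L^2(0,1)$,
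\[
\|b\|=o(\eps),\qquad\|\partial_\tau b\|=(2+o(1))\eps^3,\qquad\|\partial_\tau^2b\|=O(\eps^5).
\]
But Taylor's formula gives $\sup\|\partial_\tau b\|^2\leq4\sup\|b\|\,\sup\|\partial_\tau^2b\|$ on any half-line $[\tau_0,\infty)$. For small $\eps$ this is a contradiction.
\end{proof}

\end{document}
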